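\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rup}[1]{\lceil #1 \rceil}
\newcommand{\rdown}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
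\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quasi-$F$-splitting beyond the $\Q$-Gorenstein case]{Quasi-$F$-splitting and log canonicity\\ beyond the $\Q$-Gorenstein case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sato, Takagi and Yoshikawa proved that a numerically $\Q$-Gorenstein normal singularity which is quasi-$F^e$-split for all $e$ is numerically log canonical. We remove the numerically $\Q$-Gorenstein hypothesis: the limiting log discrepancies of de Fernex and Hacon are always nonnegative. Under a condition on one local cohomology degree, we show that a quasi-$F$-splitting of height $n$ produces finitely many boundaries, each of index dividing $p^i-1$ for some $i\le n$, which together certify log canonicity. We also bound the Cartier index at a log canonical center in terms of the height.
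\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two theorems compare $F$-purity with log canonicity. Hara and Watanabe \cite{HW02} showed that a normal $F$-pure singularity is log canonical if it is $\Q$-Gorenstein. Schwede and Smith \cite{SS10} then removed the $\Q$-Gorenstein hypothesis. A Frobenius splitting is a section of $(1-p)K_X$, and its divisor, divided by $p-1$, is a log canonical boundary.

Quasi-$F$-splitting, due to Yobuko \cite{Yob19}, weakens $F$-splitting by replacing $\cO_X$ with the Witt vectors $W_n\cO_X$. Its iterated form, quasi-$F^e$-splitting, was defined by Tanaka, Witaszek and Yobuko \cite{TWY}; see \cite{KTY26} for a survey. The analogue of the Hara--Watanabe theorem is due to Sato, Takagi and Yoshikawa \cite[Theorem A]{STY}. It says that if $(X,\frac{p^e-1}{p^e}\Delta)$ is quasi-$F^e$-split for all $e$ and $K_X+\Delta$ is numerically $\Q$-Cartier, then $(X,\Delta)$ is numerically log canonical. Baudin \cite{Bau} showed that quasi-$F$-splitting does not imply quasi-$F^2$-splitting. He also proved a version with a single exponent $e$ for $\Q$-Gorenstein rings, under a hypothesis on resolutions.

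This paper concerns the analogue of the Schwede--Smith theorem. A quasi-$F$-splitting is not a section of a line bundle, so it does not come with a divisor. We use the discrepancies of de Fernex and Hacon \cite{dFH09}. For a prime divisor $E$ on a normal birational model $Y$ of $X=\Spec R$, put
\[
A_m(E;X,\Delta):=1+\ord_E(K_Y)-\tfrac1m\ord_E\bigl(\cO_X(-m(K_X+\Delta))\bigr),
\]
where $m\Delta$ is integral, and put $A(E;X,\Delta):=\sup_m A_m(E;X,\Delta)$. Our first result is the following.

\begin{theoremA}[Theorem \ref{thm:A}]\label{intro:A}
Let $R$ be an $F$-finite Noetherian normal domain of characteristic $p>0$, and let $\Delta$ be a $\Q$-Weil divisor on $X=\Spec R$ with coefficients in $[0,1]$. Suppose that $(X,\frac{p^e-1}{p^e}\Delta)$ is quasi-$F^e$-split for every $e\ge1$. Then
\[
A(E;X,\Delta)\ge0
\]
for every prime divisor $E$ over $X$. More precisely, there is a nonzero $c\in R$ such that $A_m(E;X,\Delta)\ge-\ord_E(c)/m$ for all $E$ and $m$.
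\end{theoremA}

When $K_X+\Delta$ is numerically $\Q$-Cartier, $A(E;X,\Delta)$ is the numerical log discrepancy. Hence Theorem \ref{intro:A} contains \cite[Theorem A]{STY}. In general it implies that all log pluricanonical forms have at most logarithmic poles on every model (Corollary \ref{cor:forms}).

De Fernex and Hacon call $X$ log canonical when one integer $m$ satisfies $A_m\ge0$ for all $E$. We prove this stronger property under a cohomological condition, and with an $m$ that depends only on $p$ and the height. The statement covers local rings and projective varieties at once.

\begin{theoremA}[Theorem \ref{thm:B}]\label{intro:B}
Let $X$ be a normal integral scheme of dimension $d$, proper over an $F$-finite Noetherian local ring $(R,\m)$. Let $\Delta$ be a $\Q$-Weil divisor with standard coefficients such that $(X,\Delta)$ is purely $n$-quasi-$F$-split. Put
\[
H_l:=H^{d-1}_\m\bigl(\cO_X(p^l(K_X+\Delta)-\rdown{\Delta})\bigr)\qquad(l\ge0),
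\]
and assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H_l=0$ for every $l$.
\item $(X,\Delta)$ is purely quasi-$F^\infty$-split, and for every $l$ the map $F^e\colon H_l\to H_{l+e}$ is zero for some $e$.
\end{enumerate}
Then there are effective $\Q$-Weil divisors $B_1,\dots,B_r$ and integers $1\le i_j\le n$ with
\[
(p^{i_j}-1)(K_X+\Delta+B_j)\sim0,
\]
such that each prime divisor over $X$ has nonnegative log discrepancy for at least one of the pairs $(X,\Delta+B_j)$.
\end{theoremA}

For affine $X$ we get $A_m\ge0$ with $m=\operatorname{lcm}(p-1,\dots,p^n-1)$. The $B_j$ can also be combined into one log canonical boundary on $X\times\bA^r$ (Corollary \ref{cor:single}). Case (a) improves \cite[Theorem 5.4(2)]{STY}, where the sheaves above are assumed to be Cohen--Macaulay and $K_X+\Delta$ is assumed to be numerically $\Q$-Cartier.

The method gives new information in the numerically $\Q$-Gorenstein case as well. For surfaces with perfect residue field and $\rdown\Delta=0$, it is shown in \cite[Corollary 6.14]{STY} that a quasi-$F$-split pair with standard coefficients which is not klt has index prime to $p$. We extend this to higher dimensions and make it effective.

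\begin{theoremA}[Theorem \ref{thm:C}]\label{intro:C}
Let $(R,\m)$ be an $F$-finite Noetherian normal local domain, and let $\Delta$ be a $\Q$-Weil divisor on $X=\Spec R$ with standard coefficients. Suppose that $(X,\Delta)$ is purely $n$-quasi-$F$-split, that $K_X+\Delta$ is numerically $\Q$-Cartier, and that some divisor centered at $\m$ has log discrepancy zero. Assume one of the following.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Condition \textup{(a)} or \textup{(b)} of Theorem \ref{intro:B} holds.
\item $(X,\Delta)$ is purely quasi-$F^\infty$-split, $K_X+\Delta$ is $\Q$-Cartier, and either $\dim R\le3$ or $X\setminus\{\m\}$ is regular.
\end{enumerate}
Then $(p^i-1)(K_X+\Delta)$ is Cartier for some $1\le i\le n$.
\end{theoremA}

In case (1), being $\Q$-Cartier is part of the conclusion. The restriction on the coefficients cannot be dropped, even on a smooth surface (Example \ref{ex:coeff}).

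Here is the idea of the proofs. A quasi-$F^e$-splitting is a preimage of a rational canonical form under the Frobenius trace $C^e$ on the Witt dualizing module. Suppose that a canonical form $\gamma_0$ can be divided repeatedly by $p$ in that module, say $p\gamma_{k+1}=\gamma_k$. Then every element of the module has an expansion
\[
\sum_k C^k([g_k]\gamma_k),
\]
whose coefficients $g_k$ are rational functions. They take the place of the missing anticanonical sections. For Theorem \ref{intro:A} we take $\gamma_0$ in the test module of $\omega_R$. This costs a fixed error, which $C^e$ divides by $p^e$. For Theorem \ref{intro:B} we take for $\gamma_0$ the form defining $K_X$, and we remove the error by iterating the expansion. Neither argument uses resolution of singularities or quasi-test ideals.

We do not obtain the full analogue of the Schwede--Smith theorem. For a single $e$, Theorem \ref{intro:A} is proved only up to an error of order $p^{-e}$, and we do not know whether the condition on the modules $H_l$ in Theorem \ref{intro:B} is needed.

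\section{Preliminaries}

\subsection{Notation}
Throughout, $R$ is an $F$-finite Noetherian ring of characteristic $p>0$, and $X$ is a normal integral scheme, proper over $R$, with function field $L$. A \emph{model} is a normal integral scheme $Y$ with a proper birational morphism $\pi\colon Y\to X$. A \emph{divisor over $X$} is a prime divisor on a model. The coefficient of a prime divisor $P$ in a $\Q$-Weil divisor $D$ is written $\ord_PD$. Standard coefficients are the numbers $1$ and $1-1/k$ with $k\in\Z_{\ge1}$.

We choose compatible dualizing complexes on the schemes $W_nY$ as in \cite[\S2.7]{STY}. The dualizing sheaves $W_n\omega_Y$ are $S_2$, and their generic stalk $W_n\omega_L$ does not depend on $Y$. We fix a nonzero $\theta\in\omega_L$ and put $K_Y:=\dv_Y(\theta)$ on every model.

For a $\Q$-Weil divisor $D$ and a reduced divisor $S$, the sheaf $W_n\cI_S(D)$ consists of the vectors $(a_0,\dots,a_{n-1})\in W_nL$ with $a_i\in\cO(p^iD-S)$. It is denoted by $W_n\cO(D)$ if $S=0$.

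\subsection{Log discrepancies on normal schemes}
In this subsection $X=\Spec R$. For a $\Q$-Weil divisor $D$ on $X$ and a divisor $E$ over $X$, set
\[
\mu_E(D):=\min\{\ord_E(g)\mid g\in L^*,\ \dv_X(g)\ge D\},\qquad
\sigma_E(D):=\inf_{m\ge1}\frac{\mu_E(mD)}m.
\]
The function $\mu_E$ is subadditive, so the infimum is a limit. The function $\sigma_E$ is nondecreasing, and for $k\ge1$ and $g\in L^*$ we have
\begin{gather*}
\sigma_E(kD)=k\sigma_E(D),\qquad \sigma_E(D+\dv(g))=\sigma_E(D)+\ord_E(g),\\
\sigma_E(D)+\sigma_E(-D)\ge0.
\end{gather*}
In particular $\sigma_E(D)$ is finite.

\begin{definition}[cf.\ \cite{dFH09}, \cite{BdFF12}]
For a $\Q$-Weil divisor $\Delta$ and an integer $m\ge1$ with $m\Delta$ integral, we define
\begin{align*}
A_m(E;X,\Delta)&:=1+\ord_E(\theta)-\tfrac1m\mu_E(m(K_X+\Delta)),\\
A(E;X,\Delta)&:=1+\ord_E(\theta)-\sigma_E(K_X+\Delta).
\end{align*}
\end{definition}

Recall that $D$ is numerically $\Q$-Cartier if $D=\pi_*D_Y$ for a $\Q$-Cartier divisor $D_Y$ on some model which is numerically trivial over $X$. The next lemma is known in characteristic zero \cite{BdFFU15}.

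\begin{lemma}\label{lem:num}
Let $D$ and $D_Y$ be as above, and let $E$ be a prime divisor on $Y$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $\sigma_E(D)=\ord_ED_Y$.
\item If $(R,\m)$ is local, $E$ is centered at $\m$, and $D$ is effective and nonzero, then $\sigma_E(D)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to a higher model, we may assume that $Y$ is a normalized blow-up of an ideal. Then there is an effective Cartier divisor $G$ with $-G$ ample. For $k\ge1$ the divisor $-kD_Y-G$ is ample. So for some $j\ge1$ there is $g\in L^*$ with $\dv_Y(g)\ge j(kD_Y+G)$, with equality along $E$. This gives $\sigma_E(D)\le\ord_ED_Y+\frac1k\ord_EG$, and hence $\sigma_E(D)\le\ord_ED_Y$. The same inequality holds for $-D$. Since $\sigma_E(D)+\sigma_E(-D)\ge0$, we get (1).

In case (2), $D_Y$ is effective by (1), and its support meets the connected fiber $\pi^{-1}(\m)$. As $D_Y$ has degree zero on every curve in this fiber, its support contains the fiber, and hence contains $E$.
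\end{proof}

The convergence of $A_m$ to $A$ is uniform. We show this by a Frobenius argument of the kind used for symbolic powers (cf.\ \cite{Har05}).

\begin{lemma}\label{lem:uniform}
There is a nonzero $c\in R$ such that $\mu_E(D)\le\sigma_E(D)+\ord_E(c)$ for every Weil divisor $D$ and every $E$.
\end{lemma}

\begin{proof}
Choose a basis $(b_j)$ of $L$ over $L^p$ with $b_j\in R$, and write $g=\sum_j\psi_j(g)^pb_j$ for $g\in L$. Since $R$ is $F$-finite, there is a nonzero $c_0\in R$ with $c_0\psi_j(R)\subseteq R$ for all $j$. Checking at height one primes, we see that $c_0\psi_j$ maps $R(-pD)$ into $R(-D)$. Therefore
\[
\mu_E(pD)\ge p\bigl(\mu_E(D)-\ord_E(c_0)\bigr).
\]
Iterating gives $p^{-i}\mu_E(p^iD)\ge\mu_E(D)-2\ord_E(c_0)$ for all $i$. So $c=c_0^2$ works.
\end{proof}

\subsection{Witt dualizing modules}
Dualizing the restriction maps gives inclusions $W_n\omega_L\subseteq W_{n+1}\omega_L$. We put
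\[
N:=\bigcup_{n\ge1}W_n\omega_L.
\]
We call its elements \emph{Witt forms}, and say that those in $W_n\omega_L$ have \emph{length at most $n$}. Dualizing Frobenius and Verschiebung gives additive maps $C,V^*\colon N\to N$. The exact sequence $0\to F^n_*W_kL\xrightarrow{V^n}W_{n+k}L\to W_nL\to0$ shows that
\[
\Ker\bigl((V^*)^n\bigr)=W_n\omega_L.
\]
In particular $V^*$ lowers the length, and $\Ker V^*=\omega_L$. From $FV=VF=p$ and the linearity of $F$ and $V$ we get, for $a\in L$ and $\alpha\in N$,
\begin{equation}\label{eq:rel}
CV^*=V^*C=p,\qquad C([a^p]\alpha)=[a]C(\alpha),\qquad V^*([a]\alpha)=[a^p]V^*(\alpha).
\end{equation}
Consequently, if $p\gamma_{k+1}=\gamma_k$ and $g\in L$, then
\begin{equation}\label{eq:lift}
V^*C^{k+1}([g]\gamma_{k+1})=C^k([g]\gamma_k).
\end{equation}

\begin{definition}
Let $E$ be a prime divisor on a model $Y$, with generic point $\xi$. For $\alpha\in W_n\omega_L$, put
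\[
v_E(\alpha):=\sup\{b\in\Q\mid W_n\cO_Y(bE)_\xi\cdot\alpha\subseteq(W_n\omega_Y)_\xi\}\in\mathbb{R}\cup\{\infty\}.
\]
\end{definition}

This is independent of $n$, because restriction is surjective on Witt divisorial sheaves and $W_n\omega_Y=W_{n+1}\omega_Y\cap W_n\omega_L$. The sheaf $W_n\cO_Y(bE)$ does not change when $b$ is slightly increased. So the inclusion in the definition holds exactly when $b<v_E(\alpha)$.

\begin{lemma}\label{lem:val}
For $\alpha,\alpha'\in N$, $a\in L$ and $\beta\in\omega_L$, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $v_E(\alpha\pm\alpha')\ge\min\{v_E(\alpha),v_E(\alpha')\}$.
\item $v_E([a]\alpha)=\ord_E(a)+v_E(\alpha)$.
\item $v_E(C\alpha)\ge v_E(\alpha)/p$ and $v_E(V^*\alpha)\ge p\,v_E(\alpha)$.
\item $v_E(\beta)=1+\ord_E(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (2) follow from the definition. For (3), dualize the maps
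\[
F\colon W_n\cO_Y(bE)\to F_*W_n\cO_Y(pbE),\qquad V\colon F_*W_n\cO_Y(pbE)\to W_{n+1}\cO_Y(bE).
\]
For (4), the defining inclusion with $n=1$ reads $\ord_E(\beta)\ge\rdown b$.
\end{proof}

Since $W_n\omega_Y$ is $S_2$, for a $\Q$-Weil divisor $D$ on $Y$ we have
\begin{align*}
N(Y,D)&:=\bigcup_n\Hom(W_n\cO_Y(D),W_n\omega_Y)\\
&\phantom{:}=\{\alpha\in N\mid v_P(\alpha)>\ord_PD\text{ for all prime divisors }P\subseteq Y\}.
\end{align*}

\subsection{Pure quasi-\texorpdfstring{$F^e$}{Fe}-splitting}\label{ss:split}
Let $\Delta$ be a $\Q$-Weil divisor on $X$ with coefficients in $[0,1]$. Put $S=\rdown\Delta$ and $D=K_X+\Delta$. For $l\ge0$, set
\[
N_l:=\bigcup_n\Hom(W_n\cI_S(p^lD),W_n\omega_X)\subseteq N.
\]
For an integer $b$ we have $W_n\cI_P(bP)=W_n\cO_X((b-\varepsilon)P)$ when $0<\varepsilon\ll1$. Hence $\alpha\in N_l$ if and only if
\begin{equation}\label{eq:Nl}
v_P(\alpha)>p^l\ord_PD\ \text{ for }P\not\subseteq S,\qquad v_P(\alpha)\ge p^l\ord_PD\ \text{ for }P\subseteq S.
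\end{equation}
It follows that $\theta\in N_0$, that $C(N_{l+1})\subseteq N_l$, and that $V^*(N_l)\subseteq N_{l+1}$.

We use the definition of \cite{TWY} in its dual form, which is \cite[Proposition 3.9(b)]{STY} (see also \cite[\S3]{Bau}).

\begin{definition}
The pair $(X,\Delta)$ is \emph{purely $n$-quasi-$F^e$-split} if $\theta=C^e(\varphi)$ for some $\varphi\in N_e$ of length at most $n$. It is \emph{purely quasi-$F^e$-split} if this holds for some $n$, and \emph{purely quasi-$F^\infty$-split} if it is purely quasi-$F^e$-split for all $e$. We omit $e$ when $e=1$, and we omit ``purely'' when $S=0$.
\end{definition}

\section{Log discrepancies of quasi-\texorpdfstring{$F^\infty$}{F-infinity}-split pairs}

In this section $X=\Spec R$. Recall that $\omega_R$ has a smallest nonzero $C$-stable $R$-submodule, the test module $\tau(\omega_R)$ (see \cite[\S2]{BST15}). Fix a nonzero $\eta\in\tau(\omega_R)$. The next lemma uses this minimality in the same way as Smith's proof that $F$-rational rings are pseudo-rational \cite{Smi97}.

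\begin{lemma}\label{lem:tower}
For every model $Y$ and every $n\ge1$, there is $\gamma\in N(Y,0)$ with $p^n\gamma=\eta$.
\end{lemma}

\begin{proof}
Let $M:=p^nH^0(Y,W_{n+1}\omega_Y)$. We have $V^*(M)\subseteq p^nW_n\omega_L=0$. Hence $M$ is an $R$-submodule of $H^0(Y,\omega_Y)\subseteq\omega_R$, and it is stable under $C$. Its generic stalk is $p^nW_{n+1}\omega_L$. This is nonzero, because $p^n\ne0$ in the Artinian ring $W_{n+1}L$ and the dualizing module of this ring is faithful. Therefore $\tau(\omega_R)\subseteq M$.
\end{proof}

We now bound the poles of Witt forms, uniformly in the length and in the divisor. The use of $c^2$ to keep the induction going comes from \cite{KTTWYY3}.

\begin{proposition}\label{prop:bound}
Let $c\in R$ be a nonzero element with $\dv_X(c)\ge\dv_X(\eta)$. For every Weil divisor $D$ on $X$, every $\alpha\in N(X,D)$ and every divisor $E$ over $X$, we have
\[
v_E(\alpha)\ge\sigma_E(D)-2\ord_E(c).
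\]
\end{proposition}

\begin{proof}
Let $Y$ be a model containing $E$, and fix $n\ge1$. Take $\gamma$ as in Lemma \ref{lem:tower}, and put $\gamma_k:=p^{n-k}\gamma$ for $0\le k\le n$. Then $\gamma_0=\eta$, $p\gamma_{k+1}=\gamma_k$ and $\gamma_k\in N(Y,0)$. By Lemma \ref{lem:val},
\begin{equation}\label{eq:member}
\dv_X(g)\ge p^kD\quad\Longrightarrow\quad C^k([g]\gamma_k)\in N(X,D).
\end{equation}
Here and below, $g=0$ is allowed in such inequalities.

We claim that for every $j\le n$, every Weil divisor $D$, and every $\alpha\in N(X,D)$ of length at most $j$, we can write
\begin{equation}\label{eq:expand}
[c^2]\alpha=\sum_{k=0}^{j-1}C^k([g_k]\gamma_k)\qquad\text{with }\dv_X(g_k)\ge p^kD.
\end{equation}
We use induction on $j$, starting with $j=0$ and $\alpha=0$. The form $[c^{p-2}]V^*\alpha$ lies in $N(X,pD)$ and has length at most $j-1$. So
\[
V^*([c]\alpha)=[c^p]V^*\alpha=\sum_{k=0}^{j-2}C^k([h_k]\gamma_k)\qquad\text{with }\dv_X(h_k)\ge p^{k+1}D.
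\]
By \eqref{eq:lift}, the form
\[
\beta:=[c]\alpha-\sum_{k=0}^{j-2}C^{k+1}([h_k]\gamma_{k+1})
\]
is killed by $V^*$, so $\beta\in\omega_L$. It lies in $N(X,D)$ by \eqref{eq:member}. Since $D$ is integral, this means that $\dv_X(\beta)\ge D$. Hence $c\beta=g_0\eta$ with $\dv_X(g_0)\ge D$. Multiplying the definition of $\beta$ by $[c]$ gives \eqref{eq:expand}, with $g_{k+1}=c^{p^{k+1}}h_k$.

As $v_E(\gamma_k)>0$, each summand of \eqref{eq:expand} satisfies
\[
v_E\bigl(C^k([g_k]\gamma_k)\bigr)\ge p^{-k}\ord_E(g_k)\ge\sigma_E(D).
\]
Since $n$ was arbitrary, the proposition follows.
\end{proof}

\begin{theorem}\label{thm:A}
Let $\Delta$ be a $\Q$-Weil divisor on $X=\Spec R$ with coefficients in $[0,1]$. There are nonzero $h,c'\in R$ such that the following hold for every divisor $E$ over $X$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $(X,\frac{p^e-1}{p^e}\Delta)$ is quasi-$F^e$-split for some $e\ge1$, then
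\[
A(E;X,\Delta)\ge-p^{-e}\ord_E(h).
\]
\item If this is so for every $e\ge1$, then $A(E;X,\Delta)\ge0$, and
\[
A_m(E;X,\Delta)\ge-\ord_E(c')/m
\]
whenever $m\Delta$ is integral.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $c$ as in Proposition \ref{prop:bound} and a nonzero $h_0\in R$ with $\dv(h_0)\ge\Delta+\rup\Delta$. Put $h=c^2h_0$ and $q=p^e$. In case (1) we have $\theta=C^e(\varphi)$ for some $\varphi\in N(X,qK_X+(q-1)\Delta)$. Thus $\varphi\in N(X,D')$, where
\[
D':=qK_X+\rdown{(q-1)\Delta}\ge q(K_X+\Delta)-\dv(h_0).
\]
Proposition \ref{prop:bound} gives $v_E(\varphi)\ge q\,\sigma_E(K_X+\Delta)-\ord_E(h)$. By Lemma \ref{lem:val},
\[
1+\ord_E(\theta)=v_E(\theta)\ge\frac{v_E(\varphi)}q\ge\sigma_E(K_X+\Delta)-\frac{\ord_E(h)}q.
\]
This proves (1). For (2), let $e\to\infty$, and then apply Lemma \ref{lem:uniform} to $m(K_X+\Delta)$.
\end{proof}

By Lemma \ref{lem:num}(1), we recover \cite[Theorem A]{STY} when $K_X+\Delta$ is numerically $\Q$-Cartier. Without that assumption we have the following extension property.

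\begin{corollary}\label{cor:forms}
Under the hypothesis of Theorem \ref{thm:A}\textup{(2)}, let $\pi\colon Y\to X$ be a model with reduced exceptional divisor $G$. For every $m\ge1$ with $m\Delta$ integral,
\[
\pi_*\cO_Y\bigl(m(K_Y+\pi^{-1}_*\Delta+G)\bigr)=\cO_X\bigl(m(K_X+\Delta)\bigr).
\]
\end{corollary}

\begin{proof}
The left side is contained in the right side. Conversely, let $g$ be a section of the right side and $E$ a component of $G$. Then\[
\ord_E(g)/m\ge\sigma_E(-K_X-\Delta)\ge-\sigma_E(K_X+\Delta)\ge-1-\ord_E(\theta).\qedhere
\]
\end{proof}

\section{Boundaries attached to quasi-\texorpdfstring{$F$}{F}-splittings}

\begin{setting}\label{setting}
Assume that $(R,\m)$ is local, and let $d=\dim X$. We keep the notation $\Delta$, $S$, $D$, $N_l$ of \S\ref{ss:split}, and we assume that
\[
\{p^l\Delta\}\le\{\Delta\}\qquad\text{for all }l\ge0.
\]
This holds if $\Delta$ has standard coefficients. For $l\ge0$, put
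\[
I_l:=H^0\bigl(X,\cO_X((1-p^l)D)\bigr)\subseteq L,\qquad H_l:=H^{d-1}_\m\bigl(\cO_X(p^lD-S)\bigr).
\]
Conditions (a) and (b) are those of Theorem \ref{intro:B}.
\end{setting}

\subsection{Divisibility by \texorpdfstring{$p$}{p}}

\begin{lemma}\label{lem:ordinary}
In Setting \ref{setting}, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $s\in I_l$, then $[s^{p^j}]N_j\subseteq N_{l+j}$ for all $j\ge0$.
\item $N_l\cap\omega_L=I_l\,\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $s\in I_l$ if and only if $\dv(s)\ge(p^l-1)D$. So (1) follows from \eqref{eq:Nl}, and the case $j=0$ gives $I_l\theta\subseteq N_l$. Conversely, if $s\theta\in N_l$, then
\[
\dv(s)+K_X\ge\rdown{p^lD}-S=p^lD-\{p^l\Delta\}-S\ge p^lD-\Delta.
\]
Hence $s\in I_l$.
\end{proof}

Dualize the exact sequences
\[
0\to F_*W_n\cI_S(p^{l+1}D)\xrightarrow{V}W_{n+1}\cI_S(p^lD)\to\cO_X(p^lD-S)\to0
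\]
and take the union over $n$. This gives an exact sequence
\begin{equation}\label{eq:obs}
N_l\xrightarrow{V^*}N_{l+1}\xrightarrow{\ \partial\ }G_l:=\Ext^{1-d}_{\cO_X}\bigl(\cO_X(p^lD-S),\omega_X^\bullet\bigr).
\end{equation}
Here $\partial([a^p]\alpha)=a\,\partial(\alpha)$ for $a\in R$. By local duality \cite[\S2.8]{STY}, the completion of the finite $R$-module $G_l$ is the Matlis dual of $H_l$. The sequences are compatible with Frobenius, so $\partial$ carries $C^e$ to the map $G_{l+e}\to G_l$ dual to $F^e$. Therefore
\begin{equation}\label{eq:nilp}
F^e\colon H_l\to H_{l+e}\text{ is zero}\quad\Longrightarrow\quad C^e(N_{l+1+e})\subseteq V^*(N_l).
\end{equation}
This includes $e=0$, where the hypothesis means $H_l=0$.

Case (a) of the next lemma is the dual form of \cite[Theorem 3.15]{STY}.

\begin{lemma}\label{lem:div}
In Setting \ref{setting}, suppose that $(X,\Delta)$ is purely quasi-$F$-split and that \textup{(a)} or \textup{(b)} holds. Then $C\colon N_{l+1}\to N_l$ and $V^*\colon N_l\to N_{l+1}$ are surjective for every $l\ge0$. In particular, $pN_0=N_0$ and $(X,\Delta)$ is purely quasi-$F^\infty$-split.
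\end{lemma}

\begin{proof}
Let $e$ range over $\{1\}$ in case (a), and over all positive integers in case (b). For each such $e$, choose $\varphi_e\in N_e$ with $C^e(\varphi_e)=\theta$. We show by induction on the length that every $\alpha\in N_l$ lies in $C^e(N_{l+e})$, for all $l$ and all $e$ in this range.

First we check that $V^*\alpha\in C^eV^*(N_{l+e})$. In case (a), $V^*$ is surjective by \eqref{eq:nilp}, so this is the induction hypothesis for $V^*\alpha$. In case (b), choose $e'$ such that $F^{e'}$ kills $H_{l+e}$. By induction $V^*\alpha\in C^{e+e'}(N_{l+1+e+e'})$, and we apply \eqref{eq:nilp}.

Hence there is $\alpha'\in N_{l+e}$ such that $V^*$ kills $\alpha-C^e\alpha'$. By Lemma \ref{lem:ordinary}, there is $s\in I_l$ with
\[
\alpha-C^e\alpha'=s\theta=C^e([s^{p^e}]\varphi_e)\in C^e(N_{l+e}).
\]
This completes the induction, so $C$ is surjective. The surjectivity of $V^*$ now follows from \eqref{eq:nilp}. Finally, $p=CV^*$.
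\end{proof}

\subsection{Construction of the boundaries}

\begin{theorem}\label{thm:B}
In Setting \ref{setting}, suppose that $(X,\Delta)$ is purely $n$-quasi-$F$-split. Assume that $\theta$ lies in a subgroup $M\subseteq N_0$ with $pM=M$. By Lemma \ref{lem:div}, this is the case under \textup{(a)} or \textup{(b)}.

Then there are effective $\Q$-Weil divisors $B_1,\dots,B_r$ and integers $1\le i_j\le n$ with $(p^{i_j}-1)(K_X+\Delta+B_j)\sim0$, such that every divisor over $X$ has nonnegative log discrepancy for some $(X,\Delta+B_j)$.
\end{theorem}

\begin{proof}
Fix $\varphi\in N_1$ of length at most $n$ with $C(\varphi)=\theta$. Call a subgroup $M\subseteq N_0$ \emph{good} if $\theta\in M$ and $pM=M$. For a good subgroup $M$, define
\[
\Psi(M):=\sum_{i=1}^n\ \sum_{s\in I_i}C^i([s]M).
\]

\emph{Step 1: $\Psi(M)$ is good.}
By Lemma \ref{lem:ordinary}(1), each map $\gamma\mapsto C^i([s]\gamma)$ is an additive endomorphism of $N_0$. So $\Psi(M)$ is a subgroup of $N_0$ with $p\Psi(M)=\Psi(M)$. It remains to show that $\theta\in\Psi(M)$.

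Choose $\gamma_k\in M$ with $\gamma_0=\theta$ and $p\gamma_{k+1}=\gamma_k$. We claim that every $\alpha\in N_l$ of length at most $j$ can be written as
\[
\alpha=\sum_{k=0}^{j-1}C^k([s_{l+k}]\gamma_k)\qquad\text{with }s_{l+k}\in I_{l+k}.
\]
Indeed, by induction on $j$, the form $V^*\alpha\in N_{l+1}$ has such an expansion. By \eqref{eq:lift}, the element $\alpha-\sum_{k=1}^{j-1}C^k([s_{l+k}]\gamma_k)$ of $N_l$ is then killed by $V^*$. By Lemma \ref{lem:ordinary}(2), it equals $s_l\theta$ for some $s_l\in I_l$.

Applying the claim to $\varphi$, we obtain
\begin{equation}\label{eq:hasse}
\theta=C(\varphi)=\sum_{i=1}^nC^i([s_i]\gamma_{i-1})\in\Psi(M).
\end{equation}

\emph{Step 2: the inequality.}
Let $E$ be a divisor over $X$, and put
\[
b:=\min\Bigl\{\frac{\ord_E(s)}{p^i-1}\ \Bigm|\ 1\le i\le n,\ 0\ne s\in I_i\Bigr\}.
\]
The set is nonempty by \eqref{eq:hasse}. The minimum exists because each $I_i$ is a finite $R$-module. We show that $v_E(\theta)\ge b$.

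Let $U\subseteq X$ be an affine open subset containing the generic point of the center of $E$. By \eqref{eq:Nl} we have $N_0\subseteq N(U,K_U)$. By Proposition \ref{prop:bound}, applied to $U$, the function $v_E$ is bounded below on $N_0$. So $v_E\ge b-\rho$ on $M$ for some real number $\rho\ge0$. For $1\le i\le n$, $s\in I_i$ and $\gamma\in M$, Lemma \ref{lem:val} gives
\[
v_E\bigl(C^i([s]\gamma)\bigr)\ge\frac{(p^i-1)b+b-\rho}{p^i}\ge b-\frac\rho p.
\]
Thus $v_E\ge b-\rho/p$ on $\Psi(M)$. By induction, $v_E\ge b-\rho/p^t$ on $\Psi^t(M)$ for all $t\ge1$. By Step 1, each of these groups contains $\theta$. Hence $v_E(\theta)\ge b$.

\emph{Step 3: the boundaries.}
For each $1\le i\le n$ choose finitely many nonzero generators of $I_i$. List all of them as $t_1,\dots,t_r$, with $t_j\in I_{i_j}$. Put
\[
B_j:=\frac{\dv_X(t_j)}{p^{i_j}-1}-D\ge0.
\]
Then $(p^{i_j}-1)(K_X+\Delta+B_j)=\dv_X(t_j)$. The log discrepancy of $E$ for $(X,\Delta+B_j)$ is $v_E(\theta)-\ord_E(t_j)/(p^{i_j}-1)$. Its maximum over $j$ is $v_E(\theta)-b\ge0$.
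\end{proof}

\begin{remark}
For $n=1$, the relation \eqref{eq:hasse} reads $\theta=C(s_1\theta)$, and $s_1$ gives the boundary of \cite{SS10}. In general, the last nonzero $s_i$ is the anticanonical section found in \cite[Proposition 3.14]{KTTWYY1} and \cite[Proposition 3.6]{STY}. Divisibility by $p$ is what makes the other coefficients global sections as well.
\end{remark}

\begin{corollary}\label{cor:single}
In Theorem \ref{thm:B}, put $m=\operatorname{lcm}(p-1,\dots,p^n-1)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $X=\Spec R$, then $\mu_E(m(K_X+\Delta))\le m\,v_E(\theta)$ for every $E$. Thus $A_{m'}(E;X,\Delta)\ge0$ for every multiple $m'$ of $m$ with $m'\Delta$ integral.
\item There is an effective $\Q$-Weil divisor $B$ on $X'=X\times\bA^r$ such that $(X',\Delta\times\bA^r+B)$ is log canonical and $m(K_{X'}+\Delta\times\bA^r+B)\sim0$.
\end{enumerate}
\end{corollary}

\begin{proof}
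Put $g_j=t_j^{m/(p^{i_j}-1)}$. Then $\dv_X(g_j)\ge mD$, and $\min_j\ord_E(g_j)\le m\,v_E(\theta)$ for every $E$. This gives (1).

For (2), let $z_1,\dots,z_r$ be the coordinates, and set
\[
B:=\frac1m\dv\Bigl(\sum_jz_jg_j\Bigr)-D\times\bA^r\ge0.
\]
Let $E'$ be a divisor over $X'$. By Abhyankar's inequality and Zariski's criterion \cite[Lemma 2.22]{Kol13}, the restriction of $\ord_{E'}$ to $L$ is either trivial or a multiple of $\ord_E$ for a divisor $E$ over $X$. Let $\cO\subseteq L$ be its valuation ring. Then $E'$ has a center on the regular scheme $\Spec\cO[z_1,\dots,z_r]$.

Choose $k$ with $g_j/g_k\in\cO$ for all $j$, and let $H$ be the hyperplane $\sum_jz_jg_j/g_k=0$. If $\cO=L$, the crepant pullback of our boundary is $\frac1mH$. Otherwise it is
\[
\tfrac1mH+\bigl(1-v_E(\theta)+\tfrac1m\ord_E(g_k)\bigr)(E\times\bA^r).
\]
In both cases it has simple normal crossing support and coefficients at most one. So the log discrepancy of $E'$ is nonnegative.
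\end{proof}

\section{The Cartier index at a log canonical center}

\subsection{Arbitrary dimension}

\begin{theorem}\label{thm:C}
In Setting \ref{setting}, let $X=\Spec R$. Suppose that $(X,\Delta)$ is purely $n$-quasi-$F$-split, that $D=K_X+\Delta$ is numerically $\Q$-Cartier, and that $A(E;X,\Delta)=0$ for some $E$ centered at $\m$. Assume one of the following.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Condition \textup{(a)} or \textup{(b)} holds.
\item $(X,\Delta)$ is purely quasi-$F^\infty$-split, $D$ is $\Q$-Cartier, and every $H_l$ has finite length.
\end{enumerate}
Then $(p^i-1)D$ is Cartier for some $1\le i\le n$.
\end{theorem}

The module $H_l$ has finite length whenever the reflexive sheaf $\cO_X(p^lD-S)$ is Cohen--Macaulay away from $\m$. This is automatic if $d\le3$ or $X\setminus\{\m\}$ is regular, so Theorem \ref{intro:C} follows.

\begin{proof}
Put $b:=\sigma_E(D)=v_E(\theta)$.

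In case (1), Theorem \ref{thm:B} gives $1\le i\le n$ and $s\in I_i$ with $\ord_E(s)\le(p^i-1)b$. The divisor $B=\dv(s)-(p^i-1)D$ is effective and numerically $\Q$-Cartier. By Lemma \ref{lem:num}(1), we have $\sigma_E(B)\le0$. Hence $B=0$ by Lemma \ref{lem:num}(2), as required.

In case (2), suppose that $(p^i-1)D$ is not Cartier for any $1\le i\le n$. Choose $r\ge1$ with $rD$ Cartier. We need two uniform bounds.

First, $N_l\subseteq N(X,\rdown{p^lD}-S)$ and $\rdown{p^lD}-S\ge p^lD-\rup\Delta$. So by Proposition \ref{prop:bound} there is a constant $\kappa$ such that
\begin{equation}\label{eq:kappa}
v_E\ge p^lb-\kappa\quad\text{on }N_l,\text{ for all }l\ge0.
\end{equation}

Second, the modules $R(p^lD-S)$ fall into finitely many isomorphism classes. So one power of $\m$ kills all the modules $G_l$. For $a$ in this power, \eqref{eq:obs} gives $[a^p]N_{l+1}\subseteq V^*(N_l)$. By induction on $k$ and \eqref{eq:rel},
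\begin{equation}\label{eq:ksteps}
[a^{p+p^2+\dots+p^k}]\,N_{l+k}\subseteq(V^*)^k(N_l)\qquad\text{for all }k,l\ge0.
\end{equation}

We claim that for $0\le k<n$ and $0\ne s\in I_{k+1}$ there is $\alpha\in N_1$ with
\[
(V^*)^k\alpha=s\theta,\qquad v_E(\alpha)>pb.
\]
The effective divisor $B=\dv(s)-(p^{k+1}-1)D$ is nonzero, so $rB=\dv(u)$ with $u\in\m$. By \eqref{eq:ksteps}, there is $j_0$ such that $[u^{j_0}]N_{l+k}\subseteq(V^*)^k(N_l)$ for all $l$. Choose $j_1\ge1$ with $j_1\ord_E(u)>\kappa$, and put $j=j_0+p^kj_1$. Take $q=p^e\ge jr$ and $\varphi_e\in N_e$ with $C^e(\varphi_e)=\theta$. Since $\dv(s^qu^{-j})\ge q(p^{k+1}-1)D$, we have $[s^qu^{-j}]\varphi_e\in N_{e+1+k}$. Therefore
\[
[s^q]\varphi_e=(V^*)^k\bigl([u^{j_1}]\alpha'\bigr)\qquad\text{for some }\alpha'\in N_{e+1}.
\]
Put $\alpha:=C^e([u^{j_1}]\alpha')\in N_1$. Then $(V^*)^k\alpha=s\theta$, and $v_E(\alpha)>pb$ by \eqref{eq:kappa}. This proves the claim.

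If $\psi\in N_1$ has length at most $k+1\le n$, then $(V^*)^k\psi\in I_{k+1}\theta$ by Lemma \ref{lem:ordinary}(2). Subtracting the form $\alpha$ from the claim lowers the length. By induction, $v_E(\psi)>pb$ for every $\psi\in N_1$ of length at most $n$. For a splitting $\varphi$ of length at most $n$ we get $b=v_E(C\varphi)\ge v_E(\varphi)/p>b$, a contradiction.
\end{proof}

\subsection{Two-dimensional pairs}
Combining the above with the sufficient conditions of \cite{STY}, we extend \cite[Corollary 6.14]{STY} to pairs with $\rdown\Delta\ne0$.

\begin{corollary}
Let $R$ be a two-dimensional $F$-finite Noetherian normal local domain with perfect residue field, and let $\Delta$ be a $\Q$-Weil divisor on $X=\Spec R$ with standard coefficients. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $(X,\Delta)$ is purely quasi-$F$-split.
\item $(X,\Delta)$ is purely quasi-$F^\infty$-split.
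\item $(X,\Delta)$ is plt, or it is log canonical with Cartier index prime to $p$.
\end{enumerate}
The implications $(1)\Leftrightarrow(2)\Rightarrow(3)$ hold for every $F$-finite residue field.
\end{corollary}

\begin{proof}
In dimension two, reflexive modules are Cohen--Macaulay, so (a) holds. Also every divisor is numerically $\Q$-Cartier, and numerically log canonical pairs are log canonical \cite[\S2.4]{STY}. Lemma \ref{lem:div} gives $(1)\Leftrightarrow(2)$. Theorems \ref{thm:B} and \ref{thm:C} give $(1)\Rightarrow(3)$.

Assume (3). If the pair is klt or has index prime to $p$, then (2) holds by \cite[Theorem B and Remark 6.12]{STY}. Otherwise it is plt with $S\ne0$. Then $S$ is the spectrum of a discrete valuation ring, and the different $\Delta_S$ satisfies $\rdown{\Delta_S}=0$. So $(S,\Delta_S)$ is $1$-quasi-$F^e$-split for all $e$. Now (2) follows from \cite[Theorem 6.8]{STY}. That theorem says that a two-dimensional log canonical pair which is not klt is purely quasi-$F^e$-split whenever the reduced boundary of a dlt blow-up, with its different, is quasi-$F^e$-split.
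\end{proof}

The last example shows that the condition on the coefficients in Theorem \ref{thm:C} is needed. It also shows that the index hypothesis of \cite[Theorem B]{STY} is not a necessary condition for general coefficients.

\begin{example}\label{ex:coeff}
Let $k$ be an algebraically closed field of characteristic $p>2$. On $X=\Spec k[[x,y]]$, put
\[
\Delta=\Bigl(1-\frac1{2p}\Bigr)\dv(xy)+\frac1{2p}\dv(x^2-y^2).
\]
The blow-up of the origin is a dlt blow-up, and its exceptional curve $E\simeq\bP^1$ has log discrepancy zero. The Cartier index of $K_X+\Delta$ is $2p$. We show that $(X,\Delta)$ is quasi-$F^\infty$-split. By \cite[Theorem 6.8]{STY}, it suffices to show this for $(E,\Delta_E)$, where
\[
\Delta_E=\Bigl(1-\frac1{2p}\Bigr)([0]+[\infty])+\frac1{2p}([1]+[-1]).
\]

Put $D_E=K_E+\Delta_E$. For $l\ge1$ we have $(p-1)p^lD_E\sim0$. So Frobenius is injective on $H^1(W\cO_E(p^lD_E))$, by \cite[Lemma 6.9 and the proof of Proposition 6.10]{STY}. Hence a class $\zeta\in H^1(W\cO_E(D_E))$ killed by $F^e$ is already killed by $F$.

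On the other hand, $\rdown{p\Delta_E}=(p-1)([0]+[\infty])$. So the toric Frobenius splitting of $\bP^1$ shows that $F\colon H^1(\cO_E(D_E))\to H^1(\cO_E(pD_E))$ is injective. Thus $\zeta$ maps to zero in $H^1(\cO_E(D_E))$. This is the criterion for quasi-$F^e$-splitting in \cite[Proposition 3.14]{STY}.
\end{example}

\end{document}
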